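# An Eyring–Kramers law for periodically forced diffusions, uniform in the period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the law of the transition time of a periodically forced bistable diffusion in $\mathbb R^d$ with noise intensity $\varepsilon$. The transition rate is obtained with its prefactor and with relative error $O(\varepsilon)$, uniformly over all periods $T_0\le T\le\infty$. The drift need not be a gradient. We assume that the frozen systems have a unique nondegenerate optimal transition path.

## 1. Known results and what is new

Consider
$$dX_t=b(s_t,X_t)\,dt+\sqrt{2\varepsilon}\,dW_t,\qquad s_t=s_0+\delta t,\qquad \delta=1/T,$$
where $b(s,\cdot)$ is bistable and $b$ is 1-periodic in $s$. Let $\tau$ be the transition time and $D(s)$ the barrier of the system frozen at phase $s$.

**Known results.**

* Herrmann and Imkeller [1] treat $d=1$ and $T=e^{\mu/\varepsilon}$. With $a_\mu=\inf\{s\ge0:D(s)\le\mu\}$, their main theorem states that for small $h$,
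$$\varepsilon\log \mathbb P(|\tau/T-a_\mu|>h)\to\mu-D(a_\mu-h).\tag{1}$$
Herrmann, Imkeller and Peithmann [2] extend (1) to non-gradient drifts in $\mathbb R^d$, with the same logarithmic accuracy.
* The best result with a prefactor that I know of is Berglund's [3], for $d=1$. He shows that $\mathbb E\tau$ is asymptotic to the inverse of the averaged Kramers rate when $e^{\min D/(4\varepsilon)}\ll T\ll e^{\min D/\varepsilon}$. He expects that the lower bound can be replaced by $T\gg1/\varepsilon$. For the longer periods of stochastic resonance, he obtains only an average of $\mathbb E\tau$ over an initial measure that is not sharply controlled.
* For fixed $T$ and $d=1$, Berglund and Gentz [4] find the shape of the exit law, but its rate only logarithmically. Lehmann, Reimann and Hänggi [5] derive a prefactor formally.
* For time-independent drifts, the Eyring–Kramers law is proved when the invariant measure is Gibbsian [6–9, 12]. The non-Gibbsian formula for transitions through a saddle was derived formally by Bouchet and Reygner [10]; see also [13]. It is proved in [11] for the different problem of exit through a non-characteristic boundary.

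**New results.** Theorem 1 gives the sharp transition rate in every dimension, with no relation between $T$ and $\varepsilon$. It has four consequences.

1. It replaces (1) by an asymptotic equivalent. It also gives the doubly exponential upper tail and the limit law of $\tau$ (Corollary 2).
2. It gives $\mathbb E\tau$ for all $T\ge T_0$, including fixed $T$ (Corollary 3).
3. It proves the averaged formula in the full range $T\gg1/\varepsilon$ expected in [3], and shows that this threshold is optimal.
4. For $T=\infty$ it gives an Eyring–Kramers law with no assumption on the invariant measure. For drifts with a smooth transverse decomposition, this is the Bouchet–Reygner formula (Proposition 4).

Unlike the logarithmic results [1, 2], ours need smoothness and nondegeneracy. Our phase is deterministic, as in [1, 2]. The model in [3] has an auxiliary noise in the phase, added for ellipticity, which we do not include.

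**Sources of the method.** Multiplying a WKB density by a committor near the saddle is an idea from the formal literature [10, 13]. The Gaussian ansatz of Lemma 7 is adapted from [12].

## 2. Setting and results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $b\in C^\infty(\mathbb T\times\mathbb R^d;\mathbb R^d)$. The symbols $\nabla$, $\Delta$ and $Db$ refer to $x$.

**(H1)** There is $c>0$ such that $x\cdot b(s,x)\le-c|x|$ for all $s$ and all large $|x|$.

**(H2)** Each field $b(s,\cdot)$ has exactly three zeros, which are hyperbolic and smooth in $s\in\mathbb T$. They are two sinks $m(s),m'(s)$ and a saddle $z(s)$ with a single unstable eigenvalue $\lambda(s)$. Every forward orbit converges to one of them. The two unstable branches of $z$ converge to $m$ and $m'$ respectively.

Let $\Omega,\Omega'\subset\mathbb T\times\mathbb R^d$ be the open sets formed by the frozen basins of $m,m'$. Let $\mathcal V_s(x,y)$ be the infimum of the action $\frac14\int|\dot\varphi-b(s,\varphi)|^2$ over paths from $x$ to $y$ of any duration. Put
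$$V(s,x)=\mathcal V_s(m,x),\qquad G(s,x)=\mathcal V_s(x,m'),\qquad D(s)=\mathcal V_s(m,m').$$
Thus $V+G\ge D$. Extremals of the action solve
$$\dot x=b+2p,\qquad \dot p=-(Db)^\top p,\tag{2}$$
and have action $\int|p|^2$.

**(H3)** The frozen system (2) has an orbit $(\gamma_s,p_s)(u)$ from $(m,0)$ to $(z,0)$ with action $D(s)$. It is smooth in $(s,u)\in\mathbb T\times\mathbb R$ and converges uniformly in $s$ as $u\to\pm\infty$. Moreover:

* *Uniqueness:* $V+G>D$ at all points of $\Omega$ outside $\{m\}\cup\gamma_s(\mathbb R)$.
* *Nondegeneracy:* along this orbit, the tangent spaces of the unstable manifold of $(m,0)$ and the stable manifold of $(z,0)$ meet only in the direction of the flow.

By Proposition 4, (H3) is automatic for double-well gradient systems, and in particular for $d=1$.

Let $B\subset\Omega'$ be the set $\{|x-m'(s)|\le\varrho\}$, with $\varrho>0$. If $d=1$ and $m'$ is constant, we also allow $\varrho=0$, which is the target used in [1]. Let $\tau$ be the hitting time of $B$ by $Z_t=(s_t,X_t)$. Throughout, $L=\varepsilon^{-3}$.

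**Theorem 1.** *Assume (H1)–(H3), and let $\mathcal K\subset\Omega$ be compact. There are constants $\delta_0,\varepsilon_0,c,C>0$ and positive $C^6$ functions $K(s,\delta)$, $D(s,\delta)$ on $\mathbb T\times[0,\delta_0]$, with $D(s,0)=D(s)$, such that the following holds. Put*
$$\nu(s)=K(s,\delta)\,e^{-D(s,\delta)/\varepsilon},\qquad \bar\nu(t)=\max_{t-3L\le u\le t}\nu(s_u).$$
*For all $\varepsilon\le\varepsilon_0$, $\delta\in[0,\delta_0]$ and $Z_0\in\mathcal K$, we have $\mathbb P(\tau\le4L)\le e^{-c/\varepsilon}$. For all $4L\le t\le t'$,*
$$\Big|\log\mathbb P(\tau>t'\mid\tau>t)+\int_t^{t'}\!\nu(s_u)\,du\Big|\le C\varepsilon\int_t^{t'}\!\nu(s_u)\,du+CL\big(\bar\nu(t)+\bar\nu(t')\big).\tag{3}$$

The functions $D(s,\delta)$ and $K(s,\delta)$ are given by (17) and (18). Write
$$T_0=1/\delta_0,\quad K_0=K(\cdot,0),\quad \nu_0=K_0e^{-D/\varepsilon},\quad \langle\nu\rangle=\int_0^1\nu,\quad R(t)=\int_0^t\nu(s_u)\,du.$$

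**Corollary 2 (sharp form of (1)).** *Let $T=e^{\mu/\varepsilon}$ and $Z_0=(0,m(0))$. Uniformly for $\mu$ and $s$ in compact subsets of $(0,\infty)$,*
$$-\log\mathbb P(\tau>sT)=(1+O(\varepsilon))\,T\int_0^s\nu_0.\tag{4}$$
*Suppose also that $\min D<\mu<D(0)$ and $D'(a_\mu)<0$. Put $k=K_0/|D'|$. For every sufficiently small fixed $h>0$ and every $y\in\mathbb R$,*
$$\mathbb P(|\tau/T-a_\mu|>h)=(1+O(\varepsilon))\,\varepsilon k(a_\mu-h)\,e^{(\mu-D(a_\mu-h))/\varepsilon},$$
$$\log\mathbb P(\tau/T>a_\mu+h)=-(1+O(\varepsilon))\,\varepsilon k(a_\mu+h)\,e^{(\mu-D(a_\mu+h))/\varepsilon},$$
$$\mathbb P\Big(\frac{|D'(a_\mu)|}{\varepsilon}\Big(\frac\tau T-a_\mu\Big)+\log\big(\varepsilon k(a_\mu)\big)>y\Big)\to e^{-e^y}.$$
*These three formulas hold locally uniformly in $\mu$. They also hold uniformly for $X_0$ in a given compact subset of the basin of $m(0)$.*

**Corollary 3 (mean transition time).** *In the setting of Theorem 1:*

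*(a) For all $\delta\in[0,\delta_0]$, $\ \mathbb E\tau=(1+O(\varepsilon|\log\varepsilon|))\int_0^\infty e^{-R(t)}dt$.*

*(b) If $\delta=0$, then $\mathbb E\tau=(1+O(\varepsilon))/\nu_0(s_0)$. If $1/\varepsilon\le T\le1/\langle\nu_0\rangle$, then*
$$\langle\nu_0\rangle\,\mathbb E\tau=1+O\Big(\varepsilon+\frac1{\varepsilon T}+T\langle\nu_0\rangle\Big).$$

*(c) Suppose $D$ has a unique global minimum point $s_*$, with $D''(s_*)>0$. Decrease $\delta_0$ so that $D(\cdot,\delta)$ has a unique, nondegenerate global minimum point $s(\delta)$. Fix $\mu<\min D$. Uniformly for $T_0\le T\le e^{\mu/\varepsilon}$,*
$$\mathbb E\tau=\frac{1+O(\varepsilon)}{K(s(\delta),\delta)}\sqrt{\frac{\partial_s^2D(s(\delta),\delta)}{2\pi\varepsilon}}\;e^{D(s(\delta),\delta)/\varepsilon}.$$

**Proposition 4 (explicit constants).** *Assume (H1) and (H2). Suppose $b=-\nabla U+\ell$ with $U,\ell$ smooth and $\ell\cdot\nabla U=0$, where each $U(s,\cdot)$ is a Morse function tending to $+\infty$. Then (H3) holds, $D=U(z)-U(m)$, and*
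$$K_0(s)=\frac{\lambda}{2\pi}\sqrt{\frac{\det\nabla^2U(m)}{|\det\nabla^2U(z)|}}\;\exp\Big(-\int_{\mathbb R}\operatorname{div}\ell(s,\gamma_s(u))\,du\Big).\tag{5}$$
*In the situation of Corollary 3(c), with $\tilde U(s,x)=U(s,x)-U(s,m(s))$,*
$$\log\big(\langle\nu_0\rangle\mathbb E\tau\big)=-\frac{M\delta+O(\delta^2)}\varepsilon+O(\varepsilon+\delta),\qquad M=\int_{\mathbb R}(\partial_s\tilde U)(s_*,\gamma_{s_*}(u))\,du.\tag{6}$$

If $M\ne0$, the formula $\mathbb E\tau\sim1/\langle\nu_0\rangle$ therefore fails when $T\to\infty$ with $\varepsilon T$ bounded.

The case $M\neq0$ occurs already for $d=1$ with constant $m,z$. Add to $U$ a small multiple of $\sin(2\pi(s-s_*))\phi(x)$, where $\phi\ge0$ is a bump function supported strictly between $m$ and $z$. This changes $M$ but leaves $\nu_0$ unchanged.

**Conventions.** Put
$$\mathcal D=\delta\partial_s+b\cdot\nabla,\qquad \mathcal L=\mathcal D+\varepsilon\Delta,\qquad \mathcal L^*\rho=-\delta\partial_s\rho-\operatorname{div}(b\rho)+\varepsilon\Delta\rho.$$
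All statements are for small $\varepsilon$ and $\delta$, with constants independent of both and of time. We decrease $\delta_0$ finitely many times, which does not affect constants already chosen.

*Regular* means $C^r$ jointly in $(s,x,\delta)$, up to $\delta=0$, with $r$ as large as needed. Only finitely many derivatives are lost in the whole proof.

## 3. Deterministic constructions

Let $\mathsf M(s)>0$ solve $\mathsf M\,Db(m)+Db(m)^\top\mathsf M=-I$. Put $g=(x-m)\cdot\mathsf M(x-m)$ and $A_\alpha=\{g\le\alpha\}$. Fix $a>0$ so small that $A_{4a}\subset\Omega$ and
$$\mathsf M\,Db+Db^\top\mathsf M\le-\tfrac12I\quad\text{on }A_{4a}.\tag{7}$$

**Lemma 5.** *(a) Frozen paths of bounded action that start in a compact set stay in a bounded set.*

*(b) $V>0$ off $m$, and $G>0$ exactly on $\Omega$. On $\Omega$ we have $G=\mathcal V_s(x,z)$.*

*(c) $\mathcal V_s(x,y)$ is jointly continuous.*

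*Proof.* For any $\xi$, we have $\frac14|\dot\varphi-b|^2\ge\xi\cdot(\dot\varphi-b)-|\xi|^2$. Taking $\xi=c\varphi/|\varphi|$ and using (H1) gives (a).

Taking $\xi$ to be a small multiple of $\nabla g$ shows that crossing from a small ellipsoid $A_\alpha$ to the boundary of a larger one has positive cost. A path of very small action starting in $\Omega$ follows the frozen orbit into such an ellipsoid. This gives the positivity claims in (b). By (H2), $G=0$ off $\Omega$, and a path from $\Omega$ to $m'$ must meet the stable manifold of $z$. This proves (b).

For (c), local Lipschitz continuity in $x,y$ follows by adding straight segments. Take a nearly optimal path, and take balls of radius $\eta$ around the three zeros. For each ball in turn, replace the part between the first and last visits by a segment. This costs $O(\eta)$.

The remaining pieces avoid the balls. By (H2), compactness and Gronwall's lemma, they pay a fixed positive action in each time interval of some fixed length. Their duration is therefore bounded in terms of $\eta$, uniformly in $s$. The action of such paths is uniformly Lipschitz in $s$, and (c) follows. ∎

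**Lemma 6 (transport).** *Let $\Phi_u$ be the flow of $\dot s=\pm\delta$, $\dot x=v(s,x,\delta)$ on a forward invariant open set of points $(s,x,\delta)$, with $v$ regular. Suppose all orbits converge to a regular invariant circle $x=x^\circ(s,\delta)$. Suppose that on this circle, at $\delta=0$, the spectrum of $Dv$ lies in $\{\operatorname{Re}<0\}$.*

*If $F$ is regular and vanishes on the circle, then $\int_0^\infty F\circ\Phi_u\,du$ is regular. If $F$ and $\omega$ are regular and $\omega>0$ on the circle, then*
$$\int_0^\infty F\circ\Phi_u\,\exp\Big(-\int_0^u\omega\circ\Phi_{u'}\,du'\Big)du$$
*is regular.*

*Proof.* The deviation $\xi$ from the circle solves $\dot\xi=\tilde v(s\pm\delta u,\xi,\delta)$, where $\tilde v(\cdot,0,\cdot)=0$. For small $\delta$, a quadratic Lyapunov form shows that $\xi$ and the propagator of the variational equation decay exponentially, locally uniformly.

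Each derivative of $\xi$ in $(s,x,\delta)$ solves the variational equation with a forcing. Every forcing term is bounded by a power of $u$ times a product containing $\xi$ or a derivative of lower order. By induction, all these derivatives are $O((1+u)^Ce^{-cu})$. We may therefore differentiate under the integrals. ∎

We use **Fenichel's theorem** [14] in the following form. Let $y_0(s)$, $s\in\mathbb T$, be a smooth family of hyperbolic equilibria of a smooth field $F(s,y)$. For every finite $r$ and all small $\delta$, the system $\dot y=F(s,y)$, $\dot s=\delta$ has a unique invariant circle near $y_0$. This circle and its local stable and unstable manifolds are $C^r$, jointly with $\delta$, and reduce to the frozen ones at $\delta=0$. The local stable (unstable) manifold consists of the points whose forward (backward) orbit stays near the circle.

Apply this to $\dot x=b$ and to (2). The circles of (2) are $(m^\delta(s),0)$ and $(z^\delta(s),0)$, where $m^\delta,z^\delta$ are the circles of $\dot x=b$.

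Let $n(s)$ be the unit vector with $Db(z)^\top n=\lambda n$, oriented towards the unstable branch that leads to $m'$. Let $\mathsf N$ be the standard normal distribution function.

**Lemma 7 (near the saddle).** *In a fixed neighbourhood of $z$ there are regular functions $w,w_1,\dots,w_5$ with the following properties.*

*(a) Put $S^+=w^2/2$. The local stable manifold of $(z^\delta,0)$ is $\{p=-\nabla S^+\}$, and $S^+$ is the action of the corresponding forward orbit. Moreover $\mathcal Dw=w|\nabla w|^2$.*

*(b) At $\delta=0$ we have $\nabla w(z)=\sqrt\lambda\,n$, $\{w<0\}\subset\Omega$ and $\{w>0\}\subset\Omega'$.*

*(c) With $\hat w=w+\sum_j\varepsilon^jw_j$, the function $\tilde q=\mathsf N(\hat w/\sqrt\varepsilon)$ satisfies $|\mathcal L\tilde q|\le C\varepsilon^5\tilde q$.*

*Proof.* By direct substitution, the stable subspace of the linearisation of (2) at $(z,0)$ is $\{p=-\lambda(n\cdot\xi)n\}$, where $\xi=x-z$. So the local stable manifold is a regular graph $p=P(s,x,\delta)$.

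Define $S^+=\int_0^\infty|p|^2du$ along forward orbits. It is regular by Lemma 6. The first variation formula gives $\nabla S^+=-P$. Differentiating along orbits then gives $\mathcal DS^+=|\nabla S^+|^2$.

On the stable hypersurface of $z^\delta$ for $\dot x=b$, both $P$ and $S^+$ vanish. Also $\nabla^2S^+(z)=\lambda nn^\top$ at $\delta=0$. Taylor's formula transverse to this hypersurface gives $S^+=w^2/2$, with $w$ regular and $\nabla w(z)=\sqrt\lambda\,n$ at $\delta=0$. This proves (a).

At $\delta=0$, an orbit starting close to $z$ with $w\ne0$ keeps the sign of $w$ and leaves close to the corresponding unstable branch. After shrinking the neighbourhood, (H2) gives (b).

Finally,
$$\mathcal L\tilde q=\varepsilon^{-1/2}\,\mathsf N'(\hat w/\sqrt\varepsilon)\,\big[\mathcal D\hat w+\varepsilon\Delta\hat w-\hat w|\nabla\hat w|^2\big].$$
The coefficient of $\varepsilon^j$ in the bracket vanishes if
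$$\big(\delta\partial_s+(b-2\nabla S^+)\cdot\nabla\big)w_j-|\nabla w|^2w_j=F_j,$$
where $F_j$ depends only on the earlier terms. The second integral of Lemma 6, with $F=-F_j$ and $\omega=|\nabla w|^2$, solves this equation. The bracket is then $O(\varepsilon^6)$. Since $\mathsf N'(y)\le C(1+|y|)\mathsf N(y)$, (c) follows. ∎

Since $\gamma_s$ has action $D(s)$ and $V+G\ge D$,
$$V(s,\gamma_s(u))=\int_{-\infty}^u|p_s|^2,\qquad G(s,\gamma_s(u))=\int_u^\infty|p_s|^2.$$
The function $p_s$ solves a linear equation and $D>0$, so $p_s$ never vanishes. Hence $\gamma_s$ is injective, avoids $m$, and lies in $\Omega$.

**Lemma 8 (along the optimal path).** *Fix $u_1\in\mathbb R$, and let*
$$\Gamma=\{(s,x):x\in\{m(s)\}\cup\gamma_s((-\infty,u_1])\}.$$
*In a fixed neighbourhood of $\Gamma$ there are regular functions $S,S_1,\dots,S_5$, vanishing at $m^\delta$, with the following properties.*

*(a) The graph $\{p=\nabla S\}$ is a piece of the unstable manifold of $(m^\delta,0)$. At $\delta=0$ it contains $(\gamma_s,p_s)(u)$ for $u\le u_1$. The function $S$ is the action of the backward orbit, $\mathcal DS+|\nabla S|^2=0$, and $\nabla^2S(m^\delta)>0$. At $\delta=0$ we have $S\ge V$.*

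*(b) With $\Psi=S+\sum_j\varepsilon^jS_j$,*
$$\mathcal L^*e^{-\Psi/\varepsilon}=(\kappa+O(\varepsilon^5))\,e^{-\Psi/\varepsilon},$$
*where $\kappa=\kappa(s,\delta,\varepsilon)$ does not depend on $x$.*

*Proof.* With $J=Db(m)$, the unstable subspace at $(m,0)$ is
$$x-m=\Sigma p,\qquad \Sigma=2\int_0^\infty e^{Ju}e^{J^\top u}du>0.$$

Next, the frozen unstable manifold has no tangent vector $(0,\eta)\ne0$ at any point $(\gamma_s,p_s)(u_0)$. This is Jacobi's classical argument; compare [16]. Suppose there were such a vector. Let $\xi(u)$, $u\le u_0$, be the $x$-component of the corresponding solution of the linearised system. It decays exponentially at $-\infty$. Extend it by $0$ for $u>u_0$.

Since $\gamma_s$ minimises the action, the second variation is a nonnegative form on $H^1(\mathbb R)$. Integration by parts shows that it vanishes at $\xi$. So $\xi$ solves the Jacobi equation on all of $\mathbb R$ and is $C^1$. This contradicts $\dot\xi(u_0-)=2\eta\neq0$.

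Transport the local unstable manifold by the flow for a fixed long time, so that at $\delta=0$ it contains the lift of $\Gamma$. On this manifold, the projection $(s,x,p,\delta)\mapsto(s,x,\delta)$ is a local diffeomorphism at each point of that compact lift. It is also injective on the lift. It is therefore a diffeomorphism near the lift, which gives a regular graph $p=P(s,x,\delta)$.

Restrict to the points whose backward orbit stays in this graph and converges to the circle. They form a backward invariant open set containing $\Gamma\times\{0\}$. Define $S=\int_{-\infty}^0|p|^2du$. As in Lemma 7, $S$ is regular and $\nabla S=P$. Part (a) follows, with $\nabla^2S(m)=\Sigma^{-1}$ at $\delta=0$.

For (b), note that
$$e^{\Psi/\varepsilon}\mathcal L^*e^{-\Psi/\varepsilon}=\varepsilon^{-1}\big(\mathcal D\Psi+|\nabla\Psi|^2\big)-\operatorname{div}b-\Delta\Psi.$$
The coefficient of $\varepsilon^{j-1}$ is $\big(\delta\partial_s+(b+2\nabla S)\cdot\nabla\big)S_j-F_j$. Here $F_1=\operatorname{div}b+\Delta S$, and each $F_j$ depends only on the earlier terms. Let $S_j$ be the integral of $F_j-F_j(s,m^\delta(s),\delta)$ along the backward orbit. It is regular by Lemma 6, and it makes this coefficient independent of $x$. ∎

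## 4. Rough probabilistic estimates

We use two elementary facts.

**(E1)** Suppose all frozen orbits from a compact set enter a given open set. Then, for small $\delta$ and with probability at least $1-e^{-c/\varepsilon}$, the process started in the compact set stays close to its frozen orbit and enters the open set within a bounded time.

This follows from compactness, Gronwall's lemma and the Gaussian tail of $\sup|W|$.

**(E2)** Suppose that in a compact region a smooth function $F$ satisfies $\mathcal DF\le-c$ wherever $F\ge a_1$. Let $a_2>a_1$. Starting from $\{F\le a_1\}$, the probability of reaching $\{F=a_2\}$ by time $4L$ without leaving the region is at most $e^{-c'/\varepsilon}$.

Indeed, $\mathcal Le^{\theta F/\varepsilon}\le C\varepsilon^{-1}e^{\theta a_1/\varepsilon}$ for small fixed $\theta>0$, and Dynkin's formula applies.

In particular, except with probability $e^{-c/\varepsilon}$, the process started in $A_a$ stays in $A_{2a}$ for time $4L$. The same holds for the pair $A_{2a}$, $A_{3a}$, and for small ellipsoids around $m'$.

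**A box at the saddle.** Project $x-z(s)$ on the stable subspace of $Db(z)$, along the unstable direction. Let $g_z$ be a quadratic Lyapunov form of this projection. For small fixed $r$, let
$$\mathcal N=\{|w|\le r,\ g_z\le r^2\},$$
taken inside the neighbourhood of Lemma 7. It is disjoint from $A_{4a}\cup B$. For small $\delta$, its faces $\{w=-r\}$ and $\{w=r\}$ lie in fixed compact subsets of $\Omega$ and $\Omega'$ respectively. In $\mathcal N$,
$$\mathcal Dg_z\le-cg_z+C(r^3+\delta),\qquad \mathcal Lw^2=2w^2|\nabla w|^2+2\varepsilon\big(|\nabla w|^2+w\Delta w\big)\ge c\varepsilon.$$

Fix $r_0$ so that $\mathcal N_0=\{|x-z(s)|<r_0\}$ lies in $\{|w|<r,\ g_z<r^2/4\}$. By Dynkin's formula and (E2), for starting points in $\mathcal N_0$ the exit time $\vartheta$ from $\mathcal N$ satisfies
$$\mathbb E\vartheta\le C/\varepsilon,\qquad \mathbb P\big(\vartheta\le L,\ |w(Z_\vartheta)|<r\big)\le e^{-c/\varepsilon}.\tag{8}$$

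**Control at infinity.** Let $\Theta(x)=\exp\sqrt{1+|x|^2}$. By (H1), $\mathcal L\Theta\le-c\Theta+C$. Hence
$$\mathbb E_{s,x}\Theta(X_t)\le e^{-ct}\Theta(x)+C_0.\tag{9}$$

**Lemma 9.** *Fix $\alpha\in(0,a]$, and let $\zeta_\alpha$ be the hitting time of $A_\alpha\cup B$. For small $\delta$ and all $(s,x)$,*
$$\mathbb P_{s,x}(\zeta_\alpha>L)\le C\,\Theta(x)\,e^{-c/\varepsilon^2}.$$

*Proof.* Start in the compact set $\{\Theta\le8C_0\}$. By (H2) and (E1), with probability tending to 1 the process reaches $A_\alpha$, $\mathcal N_0$ or a small neighbourhood of $m'$ in bounded time. From $\mathcal N_0$, use (8), and then use (E1) on the faces. If $\varrho>0$, we obtain $\mathbb P(\zeta_\alpha>t_1)\le3/4$ for $t_1=C_1/\varepsilon$ with $C_1$ large.

The same bound holds if $\varrho=0$. In that case $d=1$ and the drift near $m'$ points towards $m'$. Unless $X$ leaves a neighbourhood of $m'$, which is unlikely by (E2), it hits $m'$ no later than the driftless process does.

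Put $\Theta'=1+\Theta/(8C_0)$. By (9), for every starting point,
$$\mathbb E[\Theta'(X_{t_1});\zeta_\alpha>t_1]\le\mathbb P(\zeta_\alpha>t_1)+\frac18+\frac{\Theta(x)}{32C_0}\le\frac78\,\Theta'(x).$$
The last inequality is checked separately for $\Theta\le8C_0$ and $\Theta>8C_0$; this weighting comes from [17]. Now iterate $\lfloor L/t_1\rfloor$ times. ∎

Let $P_{u,t}$ be the transition operator of $X$ killed at $\tau$. Let $\pi_t$ be the law of $X_t$ given $\tau>t$, for $Z_0\in\mathcal K$. Sets and functions paired with $\pi_t$ are taken at phase $s_t$.

**Lemma 10.** *(a) For all $t\ge L$,*
$$\pi_t(\Theta)\le C,\qquad \pi_t(A_{2a}^c)\le e^{-c/\varepsilon},\qquad \mathbb P(\tau>t+2L\mid\tau>t)\ge1-e^{-c/\varepsilon}.$$

*(b) If $(s_u,x),(s_u,y)\in A_{2a}$, then*
$$\|P_{u,u+L}(x,\cdot)-P_{u,u+L}(y,\cdot)\|_{TV}\le e^{-c/\varepsilon}.$$

*Proof.* (a) Let $C_2=\max(4C_0,\max_{\mathcal K}\Theta)$. Call a law at a given phase *good* if its $\Theta$-moment is at most $C_2$ and it survives for time $2L$ with probability at least $1/2$. The initial law is good by (E1) and (E2).

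Run a good law for a time in $[L,2L]$ and condition on survival. By (9), the new $\Theta$-moment is at most $2(e^{-cL}C_2+C_0)\le C_2$. By Lemma 9 with $\alpha=a$ and by (E2), the new mass outside $A_{2a}$ is at most $e^{-c/\varepsilon}$. By (E2) again, the new law survives for time $2L$ except with exponentially small probability. In particular it is good.

Every $t\ge L$ is a sum of numbers in $[L,2L]$, so (a) follows by induction.

(b) Drive both solutions by the same noise. They stay in $A_{3a}$ except with probability $e^{-c/\varepsilon}$. On that event, (7) shows that their positions $x',y'$ after time $L-1$ satisfy $|x'-y'|\le Ce^{-cL}$.

We may modify $b$ outside $A_{3a}$ to make it globally Lipschitz, at a further cost $e^{-c/\varepsilon}$. On the last unit interval, add $(1-v)(y'-x')$, $0\le v\le1$, to the first solution. The resulting process starts at $y'$ and has the same endpoint as the first solution. Its drift differs from $b$ by $O(|x'-y'|)$. Girsanov's theorem and Pinsker's inequality bound the total variation distance of the endpoint laws by $C|x'-y'|/\sqrt\varepsilon$. ∎

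**Lemma 11.** *Fix a compact set of starting points and $\beta>0$. Choose $\alpha\le a$ so that $G\ge D-\beta$ on $A_\alpha$. Let $\sigma=\inf\{t\ge1:Z_t\in A_\alpha\}$. For small $\delta,\varepsilon$ and all $t'\le4L$,*
$$\mathbb E_{s,x}\sup_{t\le\sigma}e^{-G(Z_t)/\varepsilon}\le e^{-(G(s,x)-\beta)/\varepsilon},\tag{10}$$
$$\mathbb E_{s,x}\sup_{t\le t'}e^{-G(Z_t)/\varepsilon}\le e^{3\beta/\varepsilon}\Big(e^{-G(s,x)/\varepsilon}+\max_{t\le t'}e^{-D(s_t)/\varepsilon}\Big).\tag{11}$$

*Proof.* Enlarge the compact set to contain $A_a$. Let $\bar G$ be the maximum of $G$ on it, and put $\eta=\beta/4$. By Lemma 5(a), frozen paths from this set with action at most $\bar G$ stay in some ball $\{|x|<R_1-1\}$.

The set $\mathcal K'=\{G\ge\eta,\ |x|\le R_1\}$ is a compact subset of $\Omega$. Iterating (E1), we find a fixed $t_1$ such that
$$\mathbb P\big(\sigma>t_1,\ Z_t\in\mathcal K'\text{ for all }t\le t_1\big)\le e^{-\bar G/\varepsilon}.$$

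Let $v\ge\eta$, and suppose $l=G(s,x)-v-\eta>0$. By the triangle inequality, frozen paths from $x$ with action at most $l$ stay in $\{G\ge v+\eta\}$.

Suppose $Z$ reaches $\{G\le v\}\cup\{|x|\ge R_1\}$ by time $t_1$. For small $\delta$, Gronwall's lemma and continuity of $G$ then force $\sqrt{2\varepsilon}\,W$ to lie at least a fixed positive uniform distance from
$$\Big\{\omega:\ \omega(0)=0,\ \tfrac14\int_0^{t_1}|\dot\omega|^2\le l\Big\}.$$
By Schilder's theorem [15, Ch. 3], this has probability at most $e^{-(l-\eta)/\varepsilon}$, uniformly in $l\le\bar G$. Hence
$$\mathbb P\big(G(Z_t)\le v\text{ for some }t\le\sigma\big)\le2e^{-(G(s,x)-v-2\eta)/\varepsilon}.$$
This bound is trivially true when $l\le0$. Multiply it by $e^{-(v-\eta)/\varepsilon}$ and sum over $v=\eta,2\eta,\dots,\lceil\bar G/\eta\rceil\eta$. This gives (10).

For (11), let $\theta_j$ be the first time at or after the integer $j\ge0$ at which $Z\in A_\alpha$. Any $t\le t'$ lies in $[0,\sigma]$ or in an interval $[\theta_j,\theta_j+\sigma_j]$ with $\theta_j\le t'$, where $\sigma_j$ is $\sigma$ for the process restarted at $\theta_j$. To see this, take for $j$ the integer part of the last visit to $A_\alpha$ up to time $t$, if there is one. Apply (10) at time $0$ and at these at most $4L+1$ stopping times. ∎

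## 5. The transition flux

### 5.1. The committor

Let $q(s,x)$ be the probability of hitting $B$ before $A_a$. It is continuous at $B$. As a function of $(t,x)$, it is a smooth solution of $\mathcal Lq=0$ off $A_a\cup B$.

On the faces $\{w=\pm r\}$ we have $|q-\tilde q|\le e^{-c/\varepsilon}$ by (E1). When $\varrho=0$, we also use (E2) near $m'$ and Lemma 9.

Start in $\mathcal N_0$ and stop at $\vartheta\wedge L$. Then $q(Z_t)$ is a martingale. By Lemma 7(c), $e^{-C\varepsilon^5t}\tilde q(Z_t)$ is a supermartingale and $e^{C\varepsilon^5t}\tilde q(Z_t)$ is a submartingale. By (8) and Lemma 9, the stopped process lies on a face except with exponentially small probability. Hence there is $c_1>0$ such that
$$|q-\tilde q|\le C\varepsilon^2\tilde q+e^{-c_1/\varepsilon}\quad\text{on }\mathcal N_0.$$

Shift the parameter of $\gamma_s$ by a large constant so that, for all $s$ and all $u\ge0$:

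* $\gamma_s(u)\in\mathcal N_0$;
* $(\gamma_s,p_s)(u)$ lies in the frozen local stable manifold;
* $S^+(s,\gamma_s(u),0)<c_1/2$.

Put $x_*(s)=\gamma_s(0)$. At $\delta=0$ we have $w(x_*)<0$, because $p_s\ne0$ and $\gamma_s\subset\Omega$. So in a fixed neighbourhood $\mathcal O$ of the circle $\{(s,x_*(s))\}$, the Gaussian tail expansion gives
$$\tilde q=\sqrt{\frac{\varepsilon}{2\pi}}\,\frac{e^{-S^+/\varepsilon-ww_1}}{|w|}\,(1+O(\varepsilon)),\qquad \varepsilon\nabla\tilde q=-(\nabla S^++O(\varepsilon))\,\tilde q.\tag{12}$$
In particular $e^{-c_1/\varepsilon}\le\varepsilon^2\tilde q$ on $\mathcal O$.

Rescaling both $t$ and $x$ by $\varepsilon$ turns $\varepsilon\mathcal L$ into $\partial_t+b\cdot\nabla+\Delta$. On compact sets, the interior parabolic gradient estimate therefore reads
$$\varepsilon|\nabla F(t,x)|\le C\sup_{[t,t+\varepsilon]\times\{|y-x|\le\varepsilon\}}\big(|F|+\varepsilon|\mathcal LF|\big).\tag{13}$$
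On such a cylinder, $\tilde q$ varies by a bounded factor. After shrinking $\mathcal O$, we obtain
$$|q-\tilde q|+\varepsilon|\nabla q-\nabla\tilde q|\le C\varepsilon^2\tilde q\quad\text{on }\mathcal O.\tag{14}$$

### 5.2. A dividing surface and an approximate density

Let $\mathbf e(s)=\nabla w/|\nabla w|$, evaluated at $x_*(s)$ with $\delta=0$. Since $\dot\gamma_s=b-2w\nabla w$ there,
$$\dot\gamma_s(0)\cdot\mathbf e=|w||\nabla w|>0.$$
By a partition of unity, choose a smooth function $H(s,x)$ such that:

* $H=(x-x_*)\cdot\mathbf e$ on $\mathcal O$, after shrinking $\mathcal O$;
* $H<0$ on $A_{3a}$ and on $\gamma_s((-\infty,0))$, and $H>0$ on $\gamma_s((0,\infty))$;
* $H=1$ outside a compact subset of $\Omega$.

Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
$$\chi=\chi_0(H/\varepsilon^2),\qquad Q=\chi q,\qquad f=q\,\mathcal L\chi+2\varepsilon\nabla\chi\cdot\nabla q.$$
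Then $Q=0$ on $A_{3a}$, $Q=1$ on $B$, and $\mathcal LQ=f$ off $B$.

The support of $f$ lies in $\mathcal K_1=\{0\le H\le\frac12\}$, which is a compact subset of $\Omega\setminus A_{3a}$. Put $g_0=\min_{\mathcal K_1}G>0$.

Choose $u_1>0$ with $V(s,\gamma_s(u_1))>D(s)-g_0/2$ for all $s$, and apply Lemma 8. The set $\Gamma$ meets $\{H=0\}$ only at the points $(s,x_*(s))$. We can therefore choose a smooth cutoff $0\le\psi\le1$ such that:

* $\psi=1$ near $\Gamma$;
* $\psi$ has compact support in $\Omega$ and in the domain of $S$;
* $\operatorname{supp}\psi\cap\{H=0\}\subset\mathcal O$.

Let $\mathcal C$ be the support of $(\partial_s\psi,\nabla\psi)$. It is compact and disjoint from $\Gamma$. At each of its points, $V>0$ and $V+\max(G,g_0)>D$. Off $\gamma_s$ the second inequality follows from (H3), and on $\gamma_s$ it follows from the choice of $u_1$. Since $S\ge V$ at $\delta=0$, there is $c_2>0$ such that for small $\delta$,
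$$S\ge c_2\quad\text{and}\quad S+\max(G,g_0)\ge D+c_2\qquad\text{on }\mathcal C.\tag{15}$$

Define
$$\rho=\psi e^{-\Psi/\varepsilon}/N,\qquad N(s)=\int\psi e^{-\Psi/\varepsilon}dx.$$
On $\operatorname{supp}\psi$ we have $S\ge c|x-m^\delta|^2$. So $\rho$ has exponentially small mass outside $A_{2a}$, and
$$N=(2\pi\varepsilon)^{d/2}\big(\det\nabla^2S(m^\delta)\big)^{-1/2}(1+O(\varepsilon)).$$
Integrating $\mathcal L^*(\psi e^{-\Psi/\varepsilon})$ over $x$ and using Lemma 8(b) and (15) gives $-\delta N'/N=\kappa+O(\varepsilon^5)$. Thus the normalisation cancels $\kappa$:
$$|\mathcal L^*\rho|\le C\varepsilon^5\rho+C\varepsilon^{-d/2}e^{-S/\varepsilon}\mathbf 1_{\mathcal C}.\tag{16}$$

### 5.3. The rate

Put $F=S+S^+$. At $\delta=0$ we have $F\ge V+G\ge D$. On $\operatorname{supp}\psi\cap\{H=0\}$, the equality $F=D$ holds exactly at $x_*$, by uniqueness in (H3).

The Hessian $\nabla^2F(x_*)$ is nonnegative. Its kernel is the projection of the intersection of the two tangent spaces in (H3), namely $\mathbb R\dot\gamma_s(0)$. So it is positive definite on $\mathbf e^\perp$.

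For small $\delta$, the restriction of $F(s,\cdot,\delta)$ to $\operatorname{supp}\psi\cap\{H=0\}$ therefore has a unique minimum point $x_*(s,\delta)$. This point is nondegenerate and regular, and $\psi=1$ near it. Define
$$D(s,\delta)=F(s,x_*(s,\delta),\delta),\tag{17}$$
$$K(s,\delta)=\frac{\delta\partial_sH+(b+\nabla S-\nabla S^+)\cdot\mathbf e}{2\pi|w|}\;\sqrt{\frac{\det\nabla^2S(m^\delta)}{\det(\nabla^2F|_{\mathbf e^\perp})}}\;e^{-S_1-ww_1}.\tag{18}$$
In (18), all terms except $\nabla^2S(m^\delta)$ are evaluated at $x_*(s,\delta)$. For small $\delta$, both functions are regular and positive.

**Lemma 12.** *We have $\int\rho f\,dx=(1+O(\varepsilon))\,\nu(s)$ and $\int\rho|f|\,dx\le C\nu(s)/\varepsilon$.*

*Proof.* The integrands are supported in $\operatorname{supp}\psi\cap\{0\le H\le\varepsilon^2\}$, which lies in $\mathcal O$. On each hyperplane $\{H=y\}$ with $0\le y\le\varepsilon^2$, the minimum of $F$ over $\operatorname{supp}\psi$ is nondegenerate and equals $D(s,\delta)+O(\varepsilon^2)$. By (12) and Laplace's method, the integral of $\rho\tilde q$ over this hyperplane is $O(\nu)$. Its integral over the layer is thus $O(\varepsilon^2\nu)$.

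Let $\tilde f$ be $f$ with $q$ replaced by $\tilde q$. We have $|\mathcal L\chi|\le C\varepsilon^{-3}$ and $|\nabla\chi|\le C\varepsilon^{-2}$. So (14) gives
$$|f|\le C\varepsilon^{-3}\tilde q,\qquad |f-\tilde f|\le C\varepsilon^{-1}\tilde q.$$
This proves the second claim and shows that $\int\rho(f-\tilde f)=O(\varepsilon\nu)$.

Integrating the term containing $\Delta\chi$ by parts,
$$\int\rho\tilde f\,dx=\int\varepsilon^{-2}\chi_0'(H/\varepsilon^2)\Big[\rho\tilde q\,(\delta\partial_sH+b\cdot\mathbf e)+\varepsilon(\rho\nabla\tilde q-\tilde q\nabla\rho)\cdot\mathbf e\Big]dx.$$
By (12) and Laplace's method, the bracket has integral $(1+O(\varepsilon))\nu(s)$ over each of these hyperplanes. The powers of $\varepsilon$ cancel, since $-\frac d2+\frac12+\frac{d-1}2=0$. Finally, $\int\chi_0'=1$. ∎

### 5.4. Comparison with the true law

**Lemma 13.** *For all $t\ge3L$,*
$$\pi_t(f)=(1+O(\varepsilon))\,\nu(s_t)+O(e^{-c/\varepsilon})\max_{t-2L\le u\le t}\nu(s_u).$$

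*Proof.* Put $t_0=t-2L$ and $D_*=\min_{t_0\le u\le t}D(s_u)$. Let $\rho_u$ be the measure $\rho(s_u,x)\,dx$.

Both $\pi_{t_0}$ and $\rho_{t_0}$ have exponentially small mass outside $A_{2a}$. By Lemma 10(b), there is $c_3>0$ with
$$\|(\pi_{t_0}-\rho_{t_0})P_{t_0,t-L}\|_{TV}\le e^{-c_3/\varepsilon}.\tag{19}$$
Now fix $\beta<\min(c_2,c_3)/7$. Apply Lemma 11 to a compact neighbourhood of $\mathcal K_1\cup\operatorname{supp}\psi\cup A_a$.

*Step 1: bounds on $P_{u,t}|f|$.* Since $G=0$ on $B$, (10) gives $q\le e^{-(G-\beta)/\varepsilon}$ on this neighbourhood. By (13),
$$|f|\le e^{-(G-2\beta)/\varepsilon}\mathbf 1_{\mathcal K_1}\le e^{-(g_0-2\beta)/\varepsilon}.$$
Combine both bounds with (11). For $u\in[t_0,t]$ and $(s_u,y)\in\operatorname{supp}\psi\cup A_a$, we get
$$P_{u,t}|f|(y)\le e^{5\beta/\varepsilon}\Big(e^{-\max(G(s_u,y),\,g_0)/\varepsilon}+e^{-D_*/\varepsilon}\Big).\tag{20}$$
For arbitrary $y$, stop at $\zeta_\alpha$. By Lemma 9, (20) and the bound $G\ge D-\beta$ on $A_\alpha$,
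$$P_{t-L,t}|f|(y)\le2e^{-(D_*-6\beta)/\varepsilon}+C\Theta(y)e^{-c/\varepsilon^2}.\tag{21}$$

*Step 2: replacing $\pi_{t_0}$ by $\rho_{t_0}$.* Both evolved measures in (19) have bounded $\Theta$-moment, by (9) and Lemma 10(a). So (19) and (21) give
$$|(\pi_{t_0}-\rho_{t_0})P_{t_0,t}f|\le Ce^{-(D_*+\beta)/\varepsilon}.$$

*Step 3: evolving $\rho_{t_0}$.* Let $I_\pm(u)=\rho_uP_{u,t}f^\pm$, where $f^\pm$ are the positive and negative parts of $f$. The functions $P_{u,t}f^\pm$ solve the backward equation off $B$, and $\rho$ has compact support disjoint from $B$. Hence
$$I_\pm'(u)=-\int(P_{u,t}f^\pm)\,\mathcal L^*\rho\,dy.$$
By (16), (20) and (15),
$$|I_\pm'|\le C\varepsilon^5I_\pm+C\varepsilon^{-d/2}e^{-(D_*+c_2-5\beta)/\varepsilon}.$$
Apply Gronwall's lemma over the time $2L=2\varepsilon^{-3}$. This gives
$$|\rho_{t_0}P_{t_0,t}f-\rho_t(f)|\le C\varepsilon^2\rho_t(|f|)+e^{-(D_*+\beta)/\varepsilon}.$$

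*Step 4: conclusion.* We have
$$\pi_t(f)=\frac{\pi_{t_0}P_{t_0,t}f}{\mathbb P(\tau>t\mid\tau>t_0)},$$
and the denominator is $1-O(e^{-c/\varepsilon})$. Steps 2 and 3 and Lemma 12 now give
$$\pi_t(f)=(1+O(\varepsilon))\,\nu(s_t)+O(e^{-(D_*+\beta)/\varepsilon}).$$
Finally, take $\delta_0$ so small that $|D(s,\delta)-D(s)|\le\beta/2$. ∎

## 6. Proof of Theorem 1

The bound on $\mathbb P(\tau\le4L)$ follows from (E1) and (E2). Define
$$Y(t)=1-\mathbb E\,Q(Z_{t\wedge\tau})=\mathbb P(\tau>t)\,(1-\pi_t(Q)).$$
By Itô's formula, $Y'(t)=-\mathbb P(\tau>t)\,\pi_t(f)$. By Lemma 10(a), $\pi_t(Q)\le e^{-c/\varepsilon}$ for $t\ge L$. So Lemma 13 gives, for $t\ge3L$,
$$-(\log Y)'(t)=(1+O(\varepsilon))\,\nu(s_t)+O(e^{-c/\varepsilon})\,\nu^\sharp(t),\qquad \nu^\sharp(t)=\max_{t-2L\le u\le t}\nu(s_u).\tag{22}$$

We next compare $Y(t)$ with $\mathbb P(\tau>t)$. Since $Q\le q$, for every starting point
$$\mathbb P_{s,x}(\tau>L)\le1-Q(s,x)+\mathbb P_{s,x}(\zeta_a>L).$$
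Apply this at time $t-L$, and use Lemmas 9 and 10(a). For $t\ge4L$ we obtain
$$Y(t)\le\mathbb P(\tau>t)\le\big(1+Ce^{-c/\varepsilon^2}\big)\,Y(t-L).$$
Now use (22) on $[t-L,t]$, together with $\nu\ge e^{-C/\varepsilon}$. This yields
$$0\le\log\mathbb P(\tau>t)-\log Y(t)\le CL\,\bar\nu(t).\tag{23}$$

The function $u\mapsto\log\nu(s_u)$ is $(C/\varepsilon)$-Lipschitz, so $\nu^\sharp(u)\le C\varepsilon^{-1}\int_{u-2L}^u\nu(s_v)\,dv$. Therefore
$$\int_t^{t'}\nu^\sharp(u)\,du\le C\varepsilon^{-1}L\Big(\int_t^{t'}\nu(s_u)\,du+2L\bar\nu(t)\Big).$$
Integrate (22) over $[t,t']$, use this bound, and apply (23) at both endpoints. This proves (3). ∎

## 7. Proofs of the corollaries

**Proof of Corollary 2.** Here $\nu=(1+O(\delta/\varepsilon))\nu_0$, and $\delta$ is exponentially small. Also
$$T\int_0^s\nu_0\ge c\,\varepsilon T\max_{[0,s]}\nu_0.$$
Apply (3) with $t=4L$ and $t'=sT$. The boundary terms and $R(4L)$ are $O(L\max_{[0,s]}\nu_0)$. They are thus exponentially small relative to $T\int_0^s\nu_0$.

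Since $\delta L\to0$, (11) gives $\mathbb P(\tau\le4L)\le e^{-(D(0)-4\beta)/\varepsilon}$ for any fixed $\beta$. This is also negligible if $5\beta<\mu$, which proves (4). For the other starting points, (4) holds with an additional error $O(e^{-c/\varepsilon})$.

For $s$ near $a_\mu$, the minimum of $D$ on $[0,s]$ is attained only at $s$, and $D'(s)<0$. Laplace's method at an endpoint gives
$$T\int_0^s\nu_0=(1+O(\varepsilon))\,\varepsilon k(s)\,e^{(\mu-D(s))/\varepsilon}.$$
For the first two formulas, take $s=a_\mu\pm h$, with $h$ so small that $D(a_\mu-h)-\mu<c$. For the third, take
$$s=a_\mu+\varepsilon\,\frac{y-\log(\varepsilon k(a_\mu))}{|D'(a_\mu)|}.\qquad∎$$

**Proof of Corollary 3.** Since $\max\nu$ is exponentially small, Theorem 1 gives
$$-\log\mathbb P(\tau>t)=(1+O(\varepsilon))R(t)+O(e^{-c/\varepsilon})\qquad\text{for all }t\ge0.\tag{24}$$
This settles the case $\delta=0$.

For $\delta>0$ we have $|R(t)-\langle\nu\rangle t|\le T\langle\nu\rangle$. So whenever $T\langle\nu\rangle$ is bounded,
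$$\langle\nu\rangle\,\mathbb E\tau=1+O(\varepsilon+T\langle\nu\rangle).$$
Part (b) follows because $\nu=\nu_0e^{O(\delta/\varepsilon)}$.

In (c), $T\langle\nu\rangle$ is exponentially small. Indeed, either $T$ is bounded, or $\delta$ is so small that $\min D(\cdot,\delta)>\mu+c$. Laplace's method for $\langle\nu\rangle$ then gives (c).

For (a), put $\mathfrak m(\theta)=\int_0^\infty e^{-\theta R(t)}dt$, and define $t_1$ by $R(t_1)=1$. Then $\mathfrak m(1)\ge t_1/e$. By periodicity, $R$ increases by at least 1 on every interval of length $t_1+T$. There are two cases.

* If $t_1\ge\varepsilon T$, then $\mathfrak m(\frac12)\le C(t_1+T)\le Ct_1/\varepsilon$.
* If $t_1<\varepsilon T$, then $R(t)\ge ct/t_1$ on $[0,\varepsilon T]$, because $\nu(s_t)$ varies by a bounded factor there. Hence $\mathfrak m(\frac12)\le Ct_1+CTe^{-c\varepsilon T/t_1}\le Ct_1/\varepsilon$.

Thus $\mathfrak m(\frac12)\le C\mathfrak m(1)/\varepsilon$. Since $\mathfrak m$ is decreasing and log-convex,
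$$\mathfrak m(1\pm C\varepsilon)=(1+O(\varepsilon|\log\varepsilon|))\,\mathfrak m(1).$$
Together with (24), this proves (a). ∎

## 8. Proof of Proposition 4

**Linear algebra.** Since $b\cdot\nabla U=-|\nabla U|^2$, the zeros of $b$ are critical points of $U$. Conversely, expand $\ell\cdot\nabla U=0$ at a critical point with Hessian $\Lambda$. This shows that $\ell=0$ there and that $\Lambda\,D\ell$ is antisymmetric. Hence $\operatorname{div}\ell=0$ there, and $J=Db$ satisfies
$$\Lambda J+J^\top\Lambda=-2\Lambda^2.$$
So $\Lambda$ is positive definite on the stable subspace of $J$, and negative definite on the unstable one.

From now on, take $\Lambda=\nabla^2U(z)$ and $J=Db(z)$. The stable subspace is $n^\perp$, and the identity gives $n\cdot\Lambda^{-1}n=-1/\lambda$. Consequently
$$\det(\Lambda|_{n^\perp})=(\det\Lambda)\,(n\cdot\Lambda^{-1}n)=|\det\Lambda|/\lambda.\tag{25}$$

**The optimal path.** The set $\{U<U(z)\}$ lies in $\Omega\cup\Omega'$. By (H2), one of its two local components at $z$ lies in each basin.

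The field $\tilde b=\nabla U+\ell$ increases $U$, and its linearisation at $z$ is $-\Lambda^{-1}J^\top\Lambda$. Its stable manifold at $z$ is therefore a curve tangent to $\Lambda^{-1}n$, with one branch in each of these components.

Let $\gamma_s$ be the branch in $\Omega$. It converges to $m$ in backward time. Normalised by $2U(\gamma_s(0))=U(m)+U(z)$, it is smooth in $s$ and converges uniformly, by the stable manifold theorem with parameters. The graph $p=\nabla U$ is invariant under (2), with flow $\tilde b$. So $(\gamma_s,\nabla U(\gamma_s))$ solves (2). The identity
$$\tfrac14|\dot\varphi-b|^2=\tfrac14|\dot\varphi-\tilde b|^2+\nabla U\cdot\dot\varphi\tag{26}$$
shows that $D=U(z)-U(m)$ and that $\gamma_s$ has action $D$.

**Uniqueness.** Let $x$ be in the basin of $m$ but outside $\{m\}\cup\gamma_s(\mathbb R)$. By (26), $V(x)\ge U(x)-U(m)$. So we may assume $U(x)\le U(z)$, and it suffices to prove $G(x)>U(z)-U(x)$.

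The $\tilde b$-orbit of $x$ converges to no critical point. It therefore reaches a level $U(z)+2\eta$, with $\eta>0$, in finite time and without meeting $z$. Consider a path from $x$ to $z$.

* If its $\tilde b$-action is below some $\eta'>0$, it follows this orbit up to the level $U(z)+\eta$. By (26), its action is at least $U(z)+\eta-U(x)$.
* Otherwise, (26) shows that its action is at least $U(z)+\eta'-U(x)$.

This proves uniqueness.

**Nondegeneracy.** Lemma 7 does not use (H3). For large $u$, the two tangent spaces at $(\gamma_s,p_s)(u)$ are the graphs of $\nabla^2U$ and $-\nabla^2S^+$. The matrix $\nabla^2(U+S^+)(\gamma_s(u))$ tends to $\Lambda+\lambda nn^\top$, which is positive definite on $n^\perp$. Its kernel therefore has dimension at most one for large $u$. This proves (H3).

**The prefactor.** Parametrise $\gamma_s$ as in Section 5.1. At $\delta=0$ we have $S=\tilde U$ and $S_1(x_*)=\int_{-\infty}^0\operatorname{div}\ell(\gamma_s)\,du$. Formula (18) becomes
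$$K_0=\frac{|\nabla w|}{2\pi}\sqrt{\frac{\det\nabla^2U(m)}{\det(\nabla^2F|_{\mathbf e^\perp})}}\;e^{-S_1-ww_1}\qquad\text{at }x_*.$$
By Corollary 3(b) with $\delta=0$, the value of $K_0$ does not depend on how close to $z$ the point $x_*$ was chosen. Let $x_*\to z$ along $\gamma_s$. Then $|\nabla w|\to\sqrt\lambda$, $ww_1\to0$ and $\mathbf e\to n$. With (25), this gives (5).

**The first-order correction.** Differentiate the equations $\mathcal DS=-|\nabla S|^2$ and $\mathcal DS^+=|\nabla S^+|^2$ in $\delta$ at $\delta=0$. Along $\gamma_s$ this gives
$$\frac{d}{du}\partial_\delta S=-\partial_sS,\qquad \frac{d}{du}\partial_\delta S^+=-\partial_sS^+.$$
Also $\partial_\delta S(m)=\partial_\delta S^+(z)=0$, because $S$ and $S^+$ vanish together with their gradients at $m^\delta$ and $z^\delta$ respectively.

On $\gamma_s([0,\infty))$, the function $\tilde U+S^+$ equals $D(s)$ and has zero gradient. Hence $\partial_sS^+=D'(s)-\partial_s\tilde U$ there. Since $D'(s_*)=0$, differentiating the minimum (17) gives
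$$\partial_\delta D(s_*,0)=\partial_\delta F(s_*,x_*,0)=-\int_{-\infty}^0\partial_s\tilde U\,du-\int_0^\infty\partial_s\tilde U\,du=-M.$$
Therefore $D(s(\delta),\delta)=D(s_*)-M\delta+O(\delta^2)$. Corollary 3(c) and Laplace's method for $\langle\nu_0\rangle$ now give (6). ∎
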